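# Fully commutative elements counted by length: closed forms in types E, F, H, and a dichotomy for all Coxeter graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach a path of growing length to a Coxeter graph, and count fully commutative elements by path length and Coxeter length. Biagioli, Bousquet-Mélou, Jouhet and Nadeau found closed forms for this series in types A, B and D. We give one formula that covers these types and also the infinite families E, F and H. We then prove that the list cannot be extended: for every other connected graph, the series satisfies no algebraic $q$-difference-differential equation.

## 1. Results

Let $\Gamma$ be a finite connected Coxeter graph with a distinguished vertex $r$, the *root*. Put $\Gamma_0=\Gamma\setminus r$ and $\Gamma_1=\Gamma$. Obtain $\Gamma_n$ by attaching a path $r=s_1,s_2,\dots,s_n$ whose edges have label 3. Let $w_n(q)$ count the fully commutative (FC) elements of the Coxeter group of $\Gamma_n$ by length. Set
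$$G(x)=\sum_{n\ge0}w_n(q)x^n,\qquad J(x)=\sum_{n\ge0}\frac{(-x)^nq^{\binom n2}}{(q)_n(xq)_n},$$
where $(a)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$. A series $S(x)$ is *$q$-finite* if its shifts $S(xq^i)$ span a finite-dimensional space over $\mathbb Q(x,q)$.

### Previous work

- Stembridge [S1] showed that the connected graphs with finitely many FC elements are $\mathsf A_n,\mathsf B_n,\mathsf D_n,\mathsf E_n,\mathsf F_n,\mathsf H_n$ and $\mathsf I_2(m)$. In [S2] he studied graphs with a growing path and enumerated these families at $q=1$.
- Biagioli, Jouhet and Nadeau [BJN1] computed the length series of all finite and affine groups. In the families $\mathsf E,\mathsf F,\mathsf H$ this reaches $\mathsf E_9$, $\mathsf F_5$ and $\mathsf H_4$.
- Biagioli, Bousquet-Mélou, Jouhet and Nadeau [BBJN] found closed forms for the classical finite and affine families, extending the type $\mathsf A$ formula of [BDPP]. In types $\mathsf A,\mathsf B,\mathsf D$ they showed that $JG$ is $q$-finite. Bijective proofs in type $\tilde{\mathsf A}$ followed in [BJN2].
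- Nadeau [N] proved that the length series of each individual Coxeter group is rational and computable. He also proved that its coefficients grow exponentially for every connected graph other than Stembridge's graphs, the affine graphs and two exceptions.

To my knowledge, no formula in all ranks was known for the length series in types $\mathsf E,\mathsf F,\mathsf H$, and the nature of $G$ was unknown for all other graphs.

### New results

Define
$$T_j=\frac{x^jq^{\binom{j+1}2}}{(xq)_j},\qquad U_j=\sum_{i\ge0}\frac{(-1)^i}{(q)_i}T_{i+j},\qquad V_j=T_{j+1}\sum_{i=1}^{j}\frac{U_i}{xq^iT_i},$$
$$Y_j=\sum_{i=1}^{j-1}x^{j-1-i}q^{\binom{j+2}2-\binom{i+3}2}X_i,\qquad X_1=qV_1,\quad X_i=2qV_i-q^2U_i\ \ (i\ge2).$$
Empty sums are zero. Put $\gamma=1-z-qz^2$ and $\delta=1-z-qz^3$. Let $\lambda_j,\mu_j,\nu_j$ be the coefficients of $z^j$ in the following rational functions.

| $\Gamma_n$ | $\Gamma$ | $\lambda$ | $\mu$ | $\nu$ |
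|---|---|---|---|---|
| $\mathsf A_n$ | $r$ | $1$ | $0$ | $0$ |
| $\mathsf B_{n+1}$ | $t\overset4-r$ | $\frac1{1-z}$ | $z$ | $0$ |
| $\mathsf D_{n+2}$ | $t-r-t'$ | $\frac{1+z}{1-z}+qz$ | $qz$ | $0$ |
| $\mathsf H_{n+1}$ | $t\overset5-r$ | $\frac1{1-z}$ | $\frac{z(1+z)}{1-z}$ | $\frac{z^3}{1-z}$ |
| $\mathsf F_{n+2}$ | $a-b\overset4-r$ | $\frac{1+q+qz}\gamma$ | $(1+2q)z+\frac{2qz^2(1+qz)}\gamma$ | $\frac{qz^2(1-z)}\gamma$ |
| $\mathsf E_{n+3}$ | $a-b-r-c$ | $\frac{(1+z)(1+q+qz+qz^2)}\delta+\mu-\nu$ | $q(1+2q)z+\frac{2q^2z^2(1+qz^2)}\delta+2\nu$ | $\frac{q^4z^5}{(1+z)\delta}$ |

**Theorem 1.** *In each of these six cases,*
$$\lambda_0+xG(x)=\frac1{J(x)}\sum_{j\ge0}\Big(\lambda_jU_j+xq^j\mu_j(V_{j-1}+V_j)+xq^j\nu_jY_j\Big).$$

The first three rows recover the formulas of [BBJN], and the last three are new. By Nadeau's classification, Theorem 1 and the affine formulas of [BBJN] together cover every connected graph of subexponential FC growth, apart from the dihedral graphs and finitely many others.

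Call $G$ *hypertranscendental* if the series
$$G_{ijk}=\sum_n q^{in}n^j\,\frac{d^kw_n}{dq^k}\,x^n\qquad(i,j,k\ge0)$$
are algebraically independent over $\mathbb C(x,q)$. This excludes every polynomial equation, linear or not, in the $q$-shifts and partial derivatives of $G$.

**Theorem 2.** *For every connected rooted Coxeter graph, exactly one of the following holds.*

1. *Up to a shift of $n$, the graphs $\Gamma_n$ eventually form one of the six families above. Then $JG$ is $q$-finite.*
2. *$G$ is hypertranscendental.*

**Examples.** At $q=1$, Theorem 1 gives:

- $10,42,167,662,2670,10846,44199$ for $\mathsf E_3,\dots,\mathsf E_9$;
- $5,24,106,464,2003$ for $\mathsf F_2,\dots,\mathsf F_6$;
- $2,9,44,195,804$ for $\mathsf H_1,\dots,\mathsf H_5$.

For $\mathsf E_5=\mathsf D_5$ it gives the coefficients $1,5,14,26,34,32,25,17,7,4,2$, as in [BBJN, Table 1].

**Sources of the methods.** Building heaps one column at a time comes from [BJN1, BBJN]. The automaton in Section 4 is a variant of Nadeau's. Using poles of coefficients to rule out equations goes back to [GE, BR, R]. Section 7 was suggested by singularity analysis of birational maps [GRP, BD].

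## 2. Gaps and columns

Vertices $s,t$ are *neighbours* if $m_{st}\ge3$. A *heap* is a commutation class of words, viewed as a poset on the occurrences of letters. By [S1, Prop. 3.3], FC elements correspond to the heaps that have no covering relation between equal letters and no convex chain $s,t,s,\dots$ of $m_{st}$ elements, for $3\le m_{st}<\infty$.

A *gap* of $s$ is a pair of consecutive occurrences of $s$. It is *void*, *thin* or *thick* according as it contains 0, 1 or at least 2 occurrences of neighbours of $s$. For neighbours $s,t$, an *$\{s,t\}$-run of length $k\ge1$* is a chain $p_0<\dots<p_{k+1}$ of letters, alternately $s$ and $t$, in which every $(p_{i-1},p_{i+1})$ is a thin gap.

**Lemma 3.** *A heap is FC if and only if it has no void gap and no $\{s,t\}$-run of length $m_{st}-2$.*

*Proof.* Void gaps are the covering relations between equal letters, and convex alternating chains are runs. It remains to show that a run is convex.

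Suppose not, and let $z$ be a minimal element of $[p_0,p_{k+1}]$ outside the run. It covers some $p_i$ with $i\le k$. If $i<k$, then $z$ is comparable with $p_{i+2}$, so it is a second neighbour in the gap $(p_i,p_{i+2})$. If $i=k$, some $z'\ge z$ is covered by $p_{k+1}$, and $z'$ is a second neighbour in the gap $(p_{k-1},p_{k+1})$. Both cases contradict thinness. ∎

A *marked heap* over $\Gamma_n$ is a heap in which each gap of $s_n$ is marked $e$ or $f$. Its *type* is the word of marks. It is *valid* if it satisfies the condition of Lemma 3 when non-void gaps marked $f$ are counted as thick. The FC heaps are the valid heaps with all marks $e$.

Validity is preserved by taking a factor of a word, by changing a mark $e$ to $f$, and by inserting new letters all of whose gaps are thick.

The $k$ occurrences of $s_n$ cut a word into $k+1$ *slots*. For $k\ge1$ these are the $k-1$ gaps and two end slots.

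**Lemma 4.** *Each valid marked heap over $\Gamma_{n+1}$ arises uniquely from a valid marked heap over $\Gamma_n$ as follows.*

- *Put one $s_{n+1}$ in each gap marked $f$, none in the gaps marked $e$, and at most one in each remaining slot.*
- *Mark the gaps of $s_{n+1}$ freely, except that a gap containing exactly one $s_n$ must be marked $f$.*

*Proof.* A heap over $\Gamma_{n+1}$ is the same as a heap over $\Gamma_n$ together with the number of letters $s_{n+1}$ in each slot. The absence of void gaps of $s_{n+1}$ says that these numbers are at most 1. Record them by the marks $e$ (for 0) and $f$ (for 1).

Excluding $\{s_n,s_{n+1}\}$-runs of length 1 has two effects. It forces gaps of $s_n$ marked $f$ to be non-void over $\Gamma_n$, and it imposes the stated restriction on the new marks. The remaining conditions are those of validity over $\Gamma_n$. ∎

## 3. Proof of Theorem 1

### The path

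Start from a column of $k$ letters with a given type. Count all ways to apply Lemma 4 some number $i\ge0$ of times and end with all marks $e$. Use the weight $x^{i+1}q^{k+l}$, where $l$ letters are added. Denote the resulting series by

- $\pi_0-1$ for $k=0$;
- $\pi_k$ for the type $f^{k-1}$;
- $\varphi_k$ for the type $ef^{k-2}$ or its reverse, with $\varphi_1=0$;
- $\psi_k$ for the type $ef^{k-3}e$.

Lemma 4 gives
$$\pi_0=1+x(\pi_0+\pi_1),\qquad \pi_k=xq^k(\pi_{k-1}+2\pi_k+\pi_{k+1})\quad(k\ge1),\tag1$$
$$\varphi_k=xq^k(\pi_{k-2}+2\pi_{k-1}+\pi_k+\varphi_{k-1}+\varphi_k)\quad(k\ge2),$$
$$\psi_3=q\varphi_2,\qquad\psi_k=xq^k(\pi_{k-3}+2\pi_{k-2}+\pi_{k-1}+2\varphi_{k-2}+2\varphi_{k-1}+\psi_{k-1})\quad(k\ge4).$$
These equations determine the series uniquely in $\mathbb Q(q)[[x]]$. Using (1), the last two recurrences become
$$(1-xq^k)\varphi_k=xq^k\varphi_{k-1}+q\pi_{k-1},\qquad \psi_k=xq^k\psi_{k-1}+2q\varphi_{k-1}-q^2\pi_{k-2}.\tag2$$

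We have $T_j=xq^j(T_{j-1}+T_j)$ for $j\geq1$. Hence, for $k\ge1$,
$$xq^k(U_{k-1}+2U_k+U_{k+1})=\sum_{i\ge0}\frac{(-1)^i}{(q)_i}\big(q^{-i}T_{i+k}+q^{-i-1}T_{i+k+1}\big)=U_k.$$
Similarly,
$$U_0-x(U_0+U_1)=\sum_{i\ge0}\frac{(-1)^i}{(q)_i}\big(T_i-q^{-i-1}T_{i+1}\big)=\sum_{i\ge0}\frac{(-1)^iq^{-i}}{(q)_i}T_i=J.$$
Thus $\pi_k=U_k/J$. Iterating (2) gives $\varphi_{j+1}=V_j/J$ and $\psi_{j+1}=Y_j/J$.

### The six rooted graphs

In a valid marked heap over any of the six graphs $\Gamma$, a slot contains each neighbour of $r$ at most once. This is clear for a leaf. A gap of $b$ without $r$ would need two letters $a$, and these would create a void gap.

Call a slot *occupied* if it contains a neighbour of $r$. Every gap of $r$ is occupied. Delete the first $r$ if the first slot is unoccupied, and do the same at the other end. What remains is a *block* with $j\ge0$ occupied slots. Give each letter other than $r$ the weight $q$.

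We check below that only the first and last slots of a block can carry the mark $e$. We also check that:

- $q^j\lambda_j$ counts the blocks valid with no mark $e$;
- $q^j\mu_j$ counts the blocks with a valid choice of one mark $e$;
- $q^j\nu_j$ counts the blocks valid with two marks $e$.

Each outer $r$ may be restored or not, except that it is required next to a slot marked $e$. Therefore
$$G=\lambda_0(\pi_0+\pi_1)+\sum_{j\ge1}q^j\Big(\lambda_j(\pi_{j-1}+2\pi_j+\pi_{j+1})+\mu_j(\varphi_j+\varphi_{j+1})\Big)+\sum_{j\ge2}q^j\nu_j\psi_{j+1}.$$
Multiplying by $x$ and applying (1) gives the theorem. It remains to verify the table.

**Types $\mathsf A$ and $\mathsf D$.** Type $\mathsf A$ has only the empty block. In type $\mathsf D$, adjacent slots cannot share a letter, and a slot marked $e$ must contain both $t$ and $t'$. So a nonempty block either alternates between $t$ and $t'$ or is the single slot $tt'$.

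**Types $\mathsf B$ and $\mathsf H$.** A nonempty block is $trt\cdots t$. The gaps of $t$ and the gaps marked $e$ are thin. In type $\mathsf B$ a mark $e$ therefore forces $j=1$. In type $\mathsf H$ the forbidden configurations are an interior slot marked $e$ and two adjacent slots marked $e$.

**Type $\mathsf F$.** The $j$ letters $b$ create places $0,\dots,j$ for $a$. Each place holds at most one $a$, and adjacent places cannot both be used. Let $p_m$ count such choices on $m$ places, so that $p_{-1}=p_0=1$ and $p_m=p_{m-1}+qp_{m-2}$. Then $\lambda_j=p_{j+1}$.

Slot $i$ may be marked $e$ exactly when each of the places $i-1,i$ that is a gap of $b$ contains $a$. This forces $i\in\{1,j\}$ and gives
$$\mu_1=p_2,\qquad\mu_j=2qp_{j-2}\ \ (j\ge2),\qquad \nu_2=q,\quad\nu_3=0,\quad\nu_j=q^2p_{j-5}\ \ (j\ge4).$$
Summing over $j$ gives the table.

**Type $\mathsf E$.** The places for $a$ obey the same rule as in type $\mathsf F$. Adjacent slots cannot both contain $c$. If adjacent slots both contain $b$, there must be an $a$ between these two letters. A slot may be marked $e$ exactly when it is *double*, meaning that it contains both $b$ and $c$. An interior double slot would force $b$ into three consecutive slots, which is impossible.

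Read the block from left to right, and attach each $a$ to the next $b$ if there is one. A non-double slot is of kind $b$, $ab$, $c$ or $c^*$, where the star means that the most recent $b$ had an $a$ attached. After dividing the weight of each slot by $q$, these kinds have weights $z,qz,z,z$. Let $\xi_\bullet$ count continuations by non-double slots, including a possible final $a$. Then
$$\xi_b=1+q+z\xi_c+qz\xi_{ab},\qquad \xi_c=1+q+z\xi_b+qz\xi_{ab},$$
$$\xi_{ab}=1+z\xi_{c^*},\qquad\xi_{c^*}=1+z\xi_b.$$
Thus $\xi_b=\xi_c=(1+q+qz+qz^2)/\delta$ and $\xi_{ab}=(1+qz^2)/\delta$. There are four kinds of block.

- Blocks with no double slot contribute $1+q+z\xi_b+z\xi_c+qz\xi_{ab}=(1+z)\xi_b$.
- A single double slot contributes $q(1+2q)z$.
- In a longer block, an initial double slot must be $bc$, followed by $ab$. Such blocks with no other double slot contribute $q^2z^2\xi_{ab}$, and so do their reverses.
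- In a longer block, a final double slot must be $abc$, preceded by kind $b$. Walks from kind $ab$ to kind $b$ have total weight $z^2/(1-z^2-qz^3-qz^4)=z^2/((1+z)\delta)$. So blocks with two double slots contribute $q^4z^5/((1+z)\delta)$.

These contributions give the last row of the table. ∎

## 4. A matrix recursion for an arbitrary graph

In this section $\Gamma$ is any rooted Coxeter graph. Write $R(\Delta)$ for the radius of convergence of the FC length series of a graph $\Delta$. Let $\Phi_n(u)$ count by size the valid marked heaps over $\Gamma_n$ that contain $s_n$ and have type $u$.

A *cone* is a heap with a unique minimal element, labelled $r$. It is *elementary* if it contains just one $r$. A heap with $k$ letters $r$ factors uniquely as $H_0L_1\cdots L_k$, where $H_0$ has no $r$ and the $L_i$ are elementary cones. Indeed, $L_i\cdots L_k$ must be the set of elements weakly above the $i$-th $r$. We attach each mark to the $r$ that closes its gap.

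The *state* of a valid marked heap $H$ containing $r$ consists of two items:

- the set $D$ of labels of its maximal elements;
- if appending $r$ with mark $e$ would create a thin gap whose neighbour letter $t$ has $m_{rt}<\infty$, the letter $t$ and the length of the longest run ending with this gap.

There are finitely many states.

For a marked cone $L$, the validity of $HL$ depends only on $L$ and the state of $H$. A void gap crosses the cut exactly when $r\in D$. Now let $p_i$ be the first element in $L$ of a run crossing the cut. If $i=1$, then $p_0$ is maximal in $H$, so the run is detected by $D$. If $i\ge2$, then $p_i$ is minimal in $L$, so the run is detected by the second item.

The same argument applied to $Lr$, together with the evident update of $D$, shows that the state of $HL$ is also determined.

We obtain a digraph $\mathcal G$ on the states, whose edges are marked elementary cones. Let $E,F$ be the adjacency matrices of its $e$-edges and $f$-edges, weighted by $q^{\rm size}$. Let the row vector $\alpha$ count by state the valid heaps with one $r$, and let $\beta$ be the all-ones column. Then
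$$\Phi_1(u)=\alpha\,u(E,F)\,\beta.$$
Every state is reachable from the support of $\alpha$. The entries of $\alpha,E,F$ are power series with nonnegative coefficients and no constant term. They converge for $|q|<R(\Gamma_0)$, since a heap with one $r$ is a product $H'rH''$ of that letter and two heaps over $\Gamma_0$.

Put $E_1=\tilde E_1=N_1=E$, $F_1=\tilde F_1=F$, $\alpha_1=\alpha$ and $\beta_1=\beta$. Define
$$\begin{aligned}
F_{n+1}&=q(1-E_n)^{-1}F_n,& E_{n+1}&=E_nF_{n+1},&\alpha_{n+1}&=\alpha_n(q+F_{n+1}),\\
\tilde F_{n+1}&=q\tilde F_n(1-\tilde E_n)^{-1},& \tilde E_{n+1}&=\tilde F_{n+1}\tilde E_n,&\beta_{n+1}&=(q+\tilde F_{n+1})\beta_n,
\end{aligned}\tag3$$
and $N_{n+1}=(1-E_n)^{-1}N_n$. In particular,
$$F_{n+1}=qF_n+E_{n+1},\qquad \tilde F_{n+1}=q\tilde F_n+\tilde E_{n+1}.\tag4$$

With $K_0=1$ and $K_n=F_1\cdots F_n$, we have
$$E_n=q^{n-1}N_nK_{n-1},\qquad\tilde E_n=q^{n-1}K_{n-1}N_n,\qquad K_n=\tilde F_nK_{n-1}.\tag5$$
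Indeed, (5) for $n$ gives $K_{n-1}(1-E_n)^{-1}=(1-\tilde E_n)^{-1}K_{n-1}$, and substitution in (3) then gives (5) for $n+1$. It follows that $E_n$ and $\tilde E_n$ have the same characteristic polynomial, that $E_nN_n=N_n\tilde E_n$, and that $\operatorname{tr}F_n=\operatorname{tr}\tilde F_n$.

Let $\mathcal O_n$ be the ring generated by $q$, $w_0$, the entries of $\alpha,E,F$, and the series $1/\det(1-E_j)$ for $j<n$.

**Proposition 5.** *For all words $u,v$,*
$$\Phi_n(uev)=\alpha_n\,u(E_n,F_n)\,N_n\,v(\tilde E_n,\tilde F_n)\,\beta_n.$$
*Moreover,*
$$w_n-\alpha_n(1-E_n)^{-1}N_n\beta_n\in\mathcal O_n.\tag6$$

*Proof.* The first formula holds for $n=1$. By Lemma 4, a heap of type $uev$ over $\Gamma_{n+1}$ comes from a type over $\Gamma_n$ made of the following pieces:

- an initial piece, either empty or $e^if$ with $i\ge0$;
- one piece $e^i$ for each new gap, with $i\ge0$ for the mark $f$ and $i\ge1$ for the mark $e$, these pieces being separated by letters $f$;
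- a final piece, either empty or $fe^i$ with $i\ge0$.

Apply the induction hypothesis at the last $e$ in the piece of the distinguished gap. Attach each separating $f$ to the piece farther from that gap. Now sum over the exponents, with a factor $q$ for each $s_{n+1}$.

The initial piece gives $q+F_{n+1}$. Each letter of $u$ gives $E_{n+1}$ or $F_{n+1}$. The distinguished piece gives $N_{n+1}$. The pieces to its right give the symmetric factors. This proves the first formula.

Let $\varnothing$ be the empty word. Since
$$w_n=w_{n-1}+\Phi_n(\varnothing)+\sum_{k\ge1}\Phi_n(e^k),$$
it suffices to show by induction that $w_{n-1}$ and all $\Phi_n(f^k)$ lie in $\mathcal O_n$. The sum of $\Phi_n(u)$ over all words with a fixed number of letters $f$ lies in $\mathcal O_{n+1}$: apply the first formula at the last $e$, if there is one, and sum the geometric series. By Lemma 4, $w_n$ and $\Phi_{n+1}(f^k)$ are $\mathbb Z[q]$-combinations of $w_{n-1}$ and such sums. ∎

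All these series extend meromorphically to $|q|<R(\Gamma_0)$, and the identities remain true there.

## 5. Connectivity of the automaton

**Lemma 6.** *If $\Delta$ is connected and has infinitely many FC elements, then $R(\Delta)<R(\Delta')$ for every proper induced subgraph $\Delta'$.*

*Proof.* Put $R=R(\Delta)\le1$. Take $\Delta'$ minimal with $R(\Delta')=R$, and suppose it is proper. Choose $t\in\Delta'$ with a neighbour $v\notin\Delta'$.

Apply Section 4 to $\Delta'$ with root $t$, keeping only the states reachable from the support of $\alpha$ by $e$-edges. The FC heaps with $k$ letters $t$ are counted by $c_k=\alpha E^{k-1}\beta$. By minimality, the entries of $\alpha$ and $E$ converge beyond $R$. The spectral radius $\operatorname{sp}E(R)$ is therefore at least 1.

Choose $q<R$ with $\operatorname{sp}E(q)\sqrt{1+q}>1$. Inserting $v$ before any subset of the even-numbered letters $t$ produces distinct FC heaps over $\Delta$. Their total weight is
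$$\sum_k c_k(q)(1+q)^{\lfloor k/2\rfloor}=\infty,$$
contradicting $q<R$. ∎

Call a connected rooted graph *wild* if some $\Gamma_n$ has infinitely many FC elements. **Until Section 8, assume that $\Gamma$ is wild.**

If $r$ has just one neighbour $r'$ and $m_{rr'}=3$, replace $(\Gamma,r)$ by $(\Gamma\setminus r,r')$. This only shifts the sequence $w_n$. Since type $\mathsf A$ is not wild, we may thus assume one of the following:

- **(I)** some $t$ has $m_{rt}\ge4$;
- **(II)** $r$ has two neighbours $a,b$.

**Lemma 7.** *Exactly one strong component of $\mathcal G$ contains a cycle. It has edges of both marks. For some $k\ge1$, it has a closed walk with $k$ $f$-edges and one with $k+1$.*

*Proof.* Some $e$-edge lies on a cycle. Otherwise every $E_n$ is nilpotent, so by (6) every $w_n$ converges for $|q|<R(\Gamma_0)$. This contradicts Lemma 6.

Let the marked cones $c,c'$, written as words, label closed walks at states $\sigma,\tau$. We construct a walk from $\sigma$ to $\tau$ that contains an $f$-edge.

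*An auxiliary word.* Given a nonempty word $g$, list the vertices not in $g$ as $v_1,\dots,v_d$, each adjacent to an earlier one or to a letter of $g$. Put
$$g_0=g,\qquad g_i=g_{i-1}^2v_ig_{i-1}^2,\qquad\hat g=g_d.$$
Then $\hat g$ contains every vertex, and it is a power of $g$ with the $v_i$ inserted. In any word containing $\hat g$, every gap of $v_i$ with an endpoint in $\hat g$ is thick. If $g$ is a cone, so is $\hat g$.

*The two ends.* Let $H$ have state $\sigma$. The word $c$ begins with $ra_1$ for some neighbour $a_1$ of $r$, and $u=Hra_1$ is valid.

Let $y$ be the suffix of $c'$ beginning at its last neighbour $a_2$ of $r$. It contains no $r$, because $c'c'$ is valid. Let $p$ be the product of the letters of $D(\tau)$ that do not occur in $c'$. These commute with each other and with every letter of $c'$. Put
$$u'=y\,\widehat{c'}\,(c')^l\,p,$$
with its first $r$ marked $f$. This word is valid, because it comes from a factor of a power of $c'$ by inserting new letters with thick gaps.

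For large $l$, any valid word ending in $u'$ has state $\tau$. Its maximal letters are those of $c'$ and those of $p$. The second item of its state is determined by $(c')^l$, since the relevant runs have bounded length.

*The middle.* In case (I), put $g=rt$ and $h=\hat g\,r$. In case (II), name $a,b$ so that $a\ne a_1$ and put $g=rarb$. Then choose $h=\hat g\,r$ or $h=\hat g\,rar$ so that the last of the letters $a,b$ in $h$ differs from $a_2$. In both cases mark every $r$ in $h$ by $f$.

We claim that $uhu'$ is valid. Call a gap *new* if it has an endpoint in $h$. Every other gap lies in $u$ or in $u'$. New gaps of letters outside $g$ are thick. New gaps of $r$ are non-void and marked $f$.

- In case (II), each new gap of $a$ or $b$ contains two letters $r$. So all new gaps are thick.
- In case (I), each new gap of $t$ contains an $r$ of $h$, and both gaps of $r$ at this occurrence count as thick. A run through the new gap therefore has length $1<m_{rt}-2$.

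This proves the claim. Since $ra_1hu'$ is a cone, it gives the required walk. The first two assertions follow.

Finally, take a closed walk that contains an $e$-edge and ends with an $f$-edge. Change one mark $e$ to $f$. The final state is unchanged, because after a last mark $f$ the state does not depend on earlier marks. We obtain a closed walk with one more $f$-edge. ∎

## 6. The recursion becomes scalar

Put $\rho_0=R(\Gamma_0)$ and
$$\rho_n=\sup\{0<q<\rho_{n-1}:\operatorname{sp}E_n(q)<1\}.$$
The series with index $n+1$ in (3) converge on $(0,\rho_n)$. By (6), $\rho_n\le R(\Gamma_n)$. Also $R(\Gamma_1)\le\rho_1$, because $e$-walks from a fixed state give distinct FC cones. Lemma 6 now gives $\rho_n<\min(1,\rho_1)$ for large $n$.

For such $n$, let $j$ be least with $\rho_j=\rho_n$. Then $j\ge2$ and $\operatorname{sp}E_j(\rho_j)=1$. Since $F_j\ge E_j$ entrywise, we have $E_{j+1}\ge qE_j^2(1-E_j)^{-1}$. The spectral radius of this matrix tends to infinity as $q\uparrow\rho_j$. Hence $\rho_{j+1}<\rho_j$, and so $j=n$. Thus
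$$\rho_{n+1}<\rho_n<1,\qquad\operatorname{sp}E_n(\rho_n)=1\qquad(n\text{ large}).\tag7$$

Put $\rho=\lim\rho_n$. Fix $q_*\in(\rho,1)$, put $\eta=1-q_*$, and use the maximum row sum norm. Suppose that $q\le q_*$, $q<\rho_{n-1}$ and $\|E_n(q)\|,\|F_n(q)\|<\eta$. By (3) the same then holds for all larger $n$, so $q\le\rho$. Taking $n=1$ and $q$ small shows that $\rho>0$. Taking $q$ slightly above $\rho$ shows that
$$\|F_n(\rho)\|\ge\eta\qquad(n\ge2).\tag8$$

**Lemma 8.** *Let $n\to\infty$ along any sequence, and evaluate at points $q_n\in[\rho,\rho_n]$. Along a subsequence,*
$$(E_n,F_n,\tilde E_n,\tilde F_n)\to(e_0\Pi,\ f_0\Pi,\ e_0\tilde\Pi,\ f_0\tilde\Pi).$$
*Here $\Pi,\tilde\Pi$ are rank-one idempotents, $f_0>0$, and $e_0\in[c_0,1]$ for a constant $c_0>0$ depending only on the rooted graph.*

*We may also require that $\alpha_n,N_n,\beta_n$, each divided by the sum of its entries, converge to limits satisfying*
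$$\Pi\bar N=\bar N\tilde\Pi,\qquad\bar\alpha\,\Pi\,\bar N\,\bar\beta\ne0.$$

*Proof.* **Supports.** By (4), the supports of the $F_n$ increase, so they stabilise to a digraph $\mathcal P$. Every edge of $\mathcal P$ comes from a walk in $\mathcal G$ ending with an $f$-edge. Conversely, every walk marked $e^if$ gives an edge of $\mathcal P$.

Let $M$ be the set of heads of $f$-edges inside the component of Lemma 7. By that lemma, $M$ contains every cycle of $\mathcal P$, and it is strongly connected and aperiodic in $\mathcal P$. For large $k$, the walks of length $k$ in $\mathcal P$ therefore join exactly the pairs in $A\times B$. Here $A$ is the set of states that reach $M$ in $\mathcal P$, and $B\supseteq M$ is the set reached from $M$.

Consequently, for some $m$ and all $n\ge m$, the matrices $E_n=E_1F_2\cdots F_n$ and $K_n$ have fixed supports $I\times B$ and $I'\times B$. Some closed walk has an $f$-edge followed by an $e$-edge. The state $\sigma_0$ between them lies in $I\cap M$. Enlarge $m$ so that $\alpha_m(\sigma_0)\ne0$ and $\rho_m<\min(\rho_{m-1},q_*)$.

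**Bounds.** Let $n>m$ and $q\in[\rho,\rho_n]$. All constants below are independent of $n$ and $q$.

The columns of $E_n$ are nonnegative combinations of columns of $E_m$. By (5), its rows are nonnegative combinations of rows of $K_m$. So all entries of $E_n$ in $I\times B$ are within a constant ratio of each other. Since $E_n(\sigma_0,\sigma_0)\le\operatorname{sp}E_n\le1$, we get $\|E_n\|\le C$, and then $\|F_n\|\le C$ by (4), for some $C\ge1$.

At $q=\rho$, equations (3), (4) and (8) give
$$\eta\le\|F_{n+k}\|\le C\rho^k+kC^k\|E_n\|.$$
Fixing $k$ large bounds $\|E_n(\rho)\|$ from below. The entries increase with $q$. After enlarging $C$, all entries of $E_n$ in $I\times B$ thus lie in $[1/C,C]$.

**Rank one.** We use Doeblin's contraction argument. Fix $\sigma\in I$ and $m<j<n$. For $\tau\in B$, the ratio $E_{j+1}(\sigma,\tau)/E_{j+1}(\sigma_0,\tau)$ is an average of the ratios $E_j(\sigma,\xi)/E_j(\sigma_0,\xi)$ over $\xi\in B$. The weights are
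$$E_j(\sigma_0,\xi)F_{j+1}(\xi,\tau)/E_{j+1}(\sigma_0,\tau),$$
and the weight of $\xi=\sigma_0$ is at least $C^{-3}$. So the intervals spanned by these ratios are nested and shrink by the factor $\theta=1-C^{-3}$ at each step.

Hence there is a bounded column $v=v(n,q)$ with $E_j=v\ell_j+O(\theta^j)$ for $m<j\le n$, where $\ell_j$ is row $\sigma_0$ of $E_j$. By (4), $F_n=v\ell+o(1)$ for a bounded row $\ell$. Therefore
$$E_n=E_{n-1}F_n=(\ell_{n-1}v)F_n+o(1).$$
Any joint limit of $E_n,F_n$ thus has the form $e_0\Pi,f_0\Pi$, with $\Pi\ge0$, $\Pi(\sigma_0,\sigma_0)>0$, $f_0\ge e_0$ and $1/C\le e_0\le1$.

**Non-degeneracy.** Write $F_j=F_j'+q^{j-m}F_m$, where $F_j'$ is a nonnegative combination of $E_{m+1},\dots,E_j$. Each nonzero row of $F_j'$ has at least a fixed fraction $c>0$ of its sum at $\sigma_0$. Let $\kappa_j$ be the minimum of $c$ and the corresponding fraction for $\alpha_j$. From $\alpha_j=\alpha_{j-1}(q+F_j)$ we get
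$$\kappa_j\ge\frac{\kappa_{j-1}}{1+O(q_*^{\,j})}.$$
So $\kappa_j$ is bounded below, and $\bar\alpha\Pi\ne0$.

Next, $N_n=N_{m+1}+\sum_{m<j<n}E_jN_{j+1}$. In every summand, row $\sigma_0$ carries at least a fixed fraction of the total. For $N_{m+1}$ this holds because that row is nonzero by (5). Thus $\Pi\bar N\ne0$.

The transposes of $\tilde E_n,\tilde F_n,\beta_n$ satisfy the first line of (3), with the same numbers $\rho_n$. The conclusion of Lemma 7 is invariant under reversing all edges. The same proof therefore gives $\tilde\Pi$, with $\tilde\Pi\bar\beta\ne0$. The scalars $e_0,f_0$ are the same because the traces agree.

Finally, $E_nN_n=N_n\tilde E_n$ gives $\Pi\bar N=\bar N\tilde\Pi$. Since both idempotents have rank one, the three non-vanishing statements imply
$$\bar\alpha\Pi\bar N\bar\beta=\bar\alpha\Pi\bar N\tilde\Pi\bar\beta\ne0.\qquad∎$$

On multiples of $\Pi$, with $q=\rho$, recursion (3) becomes
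$$f_{j+1}=\frac{\rho f_j}{1-e_j},\qquad e_{j+1}=e_jf_{j+1}.\tag9$$
Let $\mathcal C$ be the set of all pairs $(e_0,f_0)$ that arise in Lemma 8.

**Lemma 9.** *On $\mathcal C$, the coordinate $f_0$ is a continuous function of $e_0$.*

*Proof.* By diagonal extraction we may also take limits $(e_j,f_j)$ at the indices $n+j$, for all $j\le0$. Equation (4) shows that they share the same idempotent. For $j<0$ they therefore satisfy $c_0\le e_j<1$ and (9). Hence
$$e_{j+1}e_{j-1}(1-e_j)=\rho e_j^2.$$

For two such sequences put $d_j=\log e_j-\log e_j'$. Then
$$d_{j+1}-2d_j+d_{j-1}=\log(1-e_j')-\log(1-e_j)$$
has the sign of $d_j$. So $|d_j|$ is convex and bounded on $j\le0$, and is therefore nondecreasing. In particular $|d_{-1}|\le|d_0|$. The lemma follows because $f_0=e_0/e_{-1}$. ∎

## 7. Many real poles

**Proposition 10.** *Fix $k$. For all large $n$, the interval $[\rho_{n+2},\rho_{n+1}]$ contains $k$ distinct points that are poles of $w_{n+4},w_{n+7},\dots,w_{n+3k+1}$ respectively.*

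*Proof.* It suffices to prove this along a subsequence of any given sequence $n\to\infty$. We may assume that Lemma 8 applies at $q_n=\rho_{n+1}$ and at $q_n=\rho_{n+2}$, with values $e_0=t'$ and $e_0=t''$.

Apply the intermediate value theorem to $\operatorname{tr}E_n$. It shows that each $t$ between $t'$ and $t''$ is the first coordinate of a point of $\mathcal C$ obtained with $q_n\le\rho_{n+1}$. Iterate (9) from that point. By Lemma 9, the resulting functions $e_j(t),f_j(t)$ are continuous where they are defined. By Lemma 8 and (7),
$$e_0<1,\qquad e_1\le1,\qquad e_1(t')=1,\qquad e_1(t'')<1=e_2(t'').$$

**The scalar dynamics.** Put $y_j=1/e_j$. For $j\ge1$, (9) gives
$$y_{j+1}=\frac{y_j(y_j-1)}{\rho y_{j-1}},\qquad f_{j+1}=\frac{y_j}{y_{j+1}}=\frac{\rho y_{j-1}}{y_j-1},\qquad y_{j+3}=\frac{(1-y_{j+1})(1-y_{j+2})}{\rho^2y_j}.\tag{10}$$
Call $t$ a *$j$-point* if $j$ is the first index with $y_j(t)=1$. As one approaches a $j$-point,
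$$(y_{j+1},y_{j+2},y_{j+3})\to(0,0,\rho^{-2}).\tag{11}$$

A *$j$-interval* is an open interval between a $j$-point and a $(j-1)$-point on which $y_0,\dots,y_j$ are defined and
$$0<y_j<1,\qquad y_{j-1}+y_j>1,\qquad f_1,\dots,f_j\ne-\rho.$$

A 2-interval exists. Move from $t''$ towards $t'$ until the first 1-point. There $e_2\to+\infty$. Take the interval between this point and the last 2-point before it.

Now take a $j$-interval, and let $a$ be its endpoint that is a $j$-point. On this interval, (10) gives
$$y_{j+1}<0<y_{j+2},\qquad f_{j+1}<-\rho<f_{j+2}.$$
By (11), $y_{j+2}$ tends to $0$ at $a$ and to $\rho^{-2}>1$ at the other end. Let $b$ be the $(j+2)$-point of the interval nearest to $a$.

Between $a$ and $b$, (10) gives $y_{j+3}>1-y_{j+2}>0$ and $f_{j+3}>0$. Moreover, $y_{j+3}$ tends to $\rho^{-2}$ at $a$ and to $0$ at $b$. Let $c$ be the $(j+3)$-point between them nearest to $b$. Then $c$ and $b$ bound a $(j+3)$-interval.

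There are thus $j$-intervals for $j=2,5,8,\dots$, and on each of them the positive function $y_{j+2}$ crosses 1. So for each $j\in\{4,7,10,\dots\}$ there is a compact interval $I_j$, strictly between $t'$ and $t''$, such that:

- on $I_j$, we have $e_i\ne1$ for $0\le i<j$ and $f_i\ne-\rho$ for $1\le i\le j$;
- $1-e_j$ has opposite signs at the two ends of $I_j$.

**Return to the matrices.** Fix such a $j$. For large $n$, choose a compact interval $Q_n\subset[\rho_{n+2},\rho_{n+1}]$ that $\operatorname{tr}E_n$ maps onto $I_j$, sending ends to ends.

Take any $q_n\in Q_n$ and any subsequence as in Lemma 8. Its limit satisfies $e_0\in I_j$, so the first $j$ steps of (3) are continuous at that limit. Hence $E_{n+i}\to e_i\Pi$ and
$$\det(1-E_{n+i})\to1-e_i\qquad(0\le i\le j).$$
For large $n$, it follows that $\det(1-E_i)$ has no zero on $Q_n$ when $i<n+j$. (For $i\le n$ this holds because $q<\rho_n$.) It also follows that $\det(1-E_{n+j})$ changes sign on $Q_n$. Let $q_n^\circ$ be a zero.

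All elements of $\mathcal O_{n+j}$ are holomorphic at $q_n^\circ$. By (6), $w_{n+j}$ has a pole there provided that
$$\alpha_{n+j}\operatorname{adj}(1-E_{n+j})\,N_{n+j}\,\beta_{n+j}\ne0\quad\text{at }q_n^\circ.$$
Normalise $\alpha_n,N_n,\beta_n$ as in Lemma 8. Every subsequential limit has $e_j=1$. Since $\operatorname{adj}(1-\Pi)=\Pi$ and $\Pi\bar N=\bar N\tilde\Pi$, the normalised expression tends to
$$\frac{\prod_{i=1}^j(\rho+f_i)^2}{\prod_{i=0}^{j-1}(1-e_i)}\ \bar\alpha\,\Pi\,\bar N\,\bar\beta\ne0.$$
So $q_n^\circ$ is a pole of $w_{n+j}$ for large $n$.

Different values of $j$ give different points, because $n+j$ is the first index $i$ with $\det(1-E_i(q_n^\circ))=0$. ∎

Let $P(N)$ be the number of distinct positive real poles of $w_0,\dots,w_N$. By (7), a point lies in at most two of the intervals $[\rho_{n+2},\rho_{n+1}]$ with $n$ large. Since $k$ is arbitrary, every wild rooted graph satisfies
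$$P(N)/N\to\infty.\tag{12}$$

## 8. Proof of Theorem 2

The next lemma uses the classical linearisation of an algebraic equation around a power series solution.

**Lemma 11.** *If $G=\sum w_nx^n\in\mathbb C(q)[[x]]$ is not hypertranscendental, then $P(N)=O(N)$.*

*Proof.* Take a nonzero polynomial relation $\Psi(G)=0$ among the $G_{ijk}$, with coefficients in $\mathbb C[x,q]$ and of least total degree in the $G_{ijk}$. By minimality, the partial derivatives $\Psi_{ijk}(G)$ are not all zero. Let $d$ be their least $x$-adic valuation, and put $p_{ijk}=[x^d]\Psi_{ijk}(G)\in\mathbb C(q)$.

Let $G_{<n}$ be the truncation of $G$ below degree $n$. For $n>d$, Taylor expansion at $G$ gives
$$\sum_{i,j,k}p_{ijk}(q)\,q^{in}n^j\,w_n^{(k)}(q)=-[x^{n+d}]\,\Psi(G_{<n}).$$
The right side is a polynomial in $q$, in $w_0,\dots,w_{n-1}$ and in their derivatives.

Take $k$ maximal with some $p_{ijk}\ne0$. Let $p(q)$ be a common denominator of all the coefficients $p_{ijk'}$, and set
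$$L_n(q)=p(q)\sum_{i,j}p_{ijk}(q)\,q^{in}n^j.$$
This polynomial has a bounded number of monomials. It is nonzero for large $n$, because different values of $i$ then contribute disjoint ranges of degrees. By Descartes' rule of signs, applied to its real or imaginary part, it has a bounded number of positive roots.

Suppose that $q_0$ is a pole of $w_n$ but of no earlier coefficient, and that $p(q_0)\ne0$. Comparing pole orders in the recurrence gives $L_n(q_0)=0$. Thus each large $n$ adds only boundedly many positive poles. ∎

*Proof of Theorem 2.* Each $w_n$ is rational by [N, Thm. 1.1]. If $\Gamma$ is wild, then (12) and Lemma 11 show that $G$ is hypertranscendental.

If $\Gamma$ is not wild, Stembridge's classification shows that the graphs $\Gamma_n$ eventually form one of the six families, up to a shift. The series $J$ is $q$-finite [BBJN, §3.1]. So shifting $n$ or changing finitely many coefficients does not affect whether $JG$ is $q$-finite, and we may assume that Theorem 1 applies.

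Expand each factor $1/(xq^a)_m$ in that formula by the $q$-binomial theorem. The coefficient of $x^n$ in $J\cdot(\lambda_0+xG)$ becomes a sum of a fixed number of finite multiple sums. Each summand is a product of:

- a sign and a power of $q$ with quadratic exponent;
- factors $(q)_i^{\pm1}$ at affine arguments;
- one of $\lambda_j,\mu_j,\nu_j$, which satisfy linear recurrences over $\mathbb Q(q)$.

These factors are $q$-holonomic. The class of $q$-holonomic functions is closed under sums, products, affine substitutions and summation between affine bounds [GL, §§5.2–5.3]. So the coefficient sequence satisfies a linear recurrence over $\mathbb Q[q,q^n]$, which means that $JG$ is $q$-finite.

Finally, in this case all shifts of $G=(JG)/J$ lie in a finitely generated extension of $\mathbb Q(x,q)$. They are algebraically dependent, so the two alternatives exclude each other. ∎

## References

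- [BBJN] R. Biagioli, M. Bousquet-Mélou, F. Jouhet, P. Nadeau, *Length enumeration of fully commutative elements in finite and affine Coxeter groups*, arXiv:1612.07591.
- [BD] E. Bedford, J. Diller, *Real and complex dynamics of a family of birational maps of the plane: the golden mean subshift*, Amer. J. Math. 127 (2005).
- [BDPP] E. Barcucci, A. Del Lungo, E. Pergola, R. Pinzani, *Some permutations with forbidden subsequences and their inversion number*, Discrete Math. 234 (2001), 1–15.
- [BJN1] R. Biagioli, F. Jouhet, P. Nadeau, *Fully commutative elements in finite and affine Coxeter groups*, Monatsh. Math. 178 (2015), 1–37.
- [BJN2] R. Biagioli, F. Jouhet, P. Nadeau, *321-avoiding affine permutations and their many heaps*, arXiv:1710.03568.
- [BR] M. Bousquet-Mélou, A. Rechnitzer, *Lattice animals and heaps of dimers*, Discrete Math. 258 (2002).
- [GE] A. J. Guttmann, I. G. Enting, *Solvability of some statistical mechanical systems*, Phys. Rev. Lett. 76 (1996).
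- [GL] S. Garoufalidis, T. T. Q. Lê, *A survey of $q$-holonomic functions*, arXiv:1601.07487.
- [GRP] B. Grammaticos, A. Ramani, V. Papageorgiou, *Do integrable mappings have the Painlevé property?*, Phys. Rev. Lett. 67 (1991).
- [N] P. Nadeau, *On the length of fully commutative elements*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1511.08788.
- [R] A. Rechnitzer, *Haruspicy 2: The anisotropic generating function of self-avoiding polygons is not D-finite*, arXiv:math/0406450.
- [S1] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996), 353–385.
- [S2] J. R. Stembridge, *The enumeration of fully commutative elements of Coxeter groups*, J. Algebraic Combin. 7 (1998), 291–320.
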